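\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\frt}{\mathfrak{t}}
\newcommand{\fru}{\mathfrak{u}}
\newcommand{\SW}{\mathit{SW}}
\newcommand{\cSW}{\mathcal{SW}}
\newcommand{\HM}{\mathit{HM}}
\newcommand{\HMh}{\widehat{\mathit{HM}}}
\newcommand{\KHM}{\mathit{KHM}}
\newcommand{\HF}{\mathit{HF}}
\newcommand{\Spinc}{\mathrm{Spin}^c}
\DeclareMathOperator{\Lef}{Lef}
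\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\spn}{span}

\title{Concordance surgery and the Seiberg--Witten invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how concordance surgery changes the integral Seiberg--Witten
invariant, answering a question of Fintushel and Stern. The multiplier is the
graded Lefschetz number of the concordance map on monopole knot homology, and
the torus may lie in any homology class. As an application, for every finitely
presented fundamental group with a non-trivial finite quotient, concordance
surgery produces infinitely many smooth structures that do not arise from knot
surgery.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a torus of self-intersection zero in a closed 4-manifold $X$ with
$b_2^+(X)\ge 2$. (Manifolds are smooth, compact, and oriented throughout.) The
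\emph{knot surgery} of Fintushel and Stern replaces $N(T)\cong T\times D^2$ by
$S^1\times E(K)$, where $E(K)$ is the exterior of a knot $K$ whose longitude
takes the place of $\partial D^2$. Call the result $X_K$, and write
\[
\cSW_X=\sum_{\frs\in\Spinc(X)}\SW_X(\frs)\,e^{c_1(\frs)}\in\Z[H^2(X)/\Tors].
\]
We suppress Poincar\'e duality from the notation. If $[T]\ne0$ in $H_2(X;\R)$,
then by \cite{FS98,Ta01}
\begin{equation}\label{eq:FS}
\cSW_{X_K}=\Delta_K(z)\cdot\cSW_X,\qquad z=e^{2[T]}.
\end{equation}

Now let $K$ be a knot in a homology sphere $Y$. A \emph{self-concordance}
$\cC=(W,A)$ of $K$ consists of a homology cobordism $W$ from $Y$ to itself and
an annulus $A\subset W$ from $K$ to $K$. Identifying the two ends of the exterior
of $A$ gives a 4-manifold $W_\cC$ bounded by a 3-torus. \emph{Concordance
surgery} uses $W_\cC$ in place of $S^1\times E(K)$, and we write $X_\cC$ for the
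result of any such gluing. Fintushel and Stern asked for the analogue of
\eqref{eq:FS} for this operation; see \cite[Remark~2.2]{Ak}.

Juh\'asz and Zemke \cite[Theorem~1.1]{JZ} solved the corresponding problem for
the Ozsv\'ath--Szab\'o invariant, extending Mark's knot surgery formula
\cite{Ma}. They organize the mod~2 invariants of $X$ into a polynomial
$\Phi_{X;\mathbf b}$, in which $\Spinc$ structures differing by torsion
contribute to the same monomial. Assuming $[T]\neq0$ in $H_2(X;\R)$, they prove
that concordance surgery multiplies $\Phi_{X;\mathbf b}$ by the graded Lefschetz
number of $\cC$ on knot Floer homology over $\mathbb F_2$.

Our main result answers the original question. It holds over $\Z$, for
individual $\Spinc$ structures, and with no assumption on $[T]$. Let
$\Lef_z(\cC)\in\Z[z,z^{-1}]$ be the graded Lefschetz number of the map induced
by $\cC$ on the monopole knot homology $\KHM(Y,K)$; see
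Section~\ref{sec:KHM}. By the adjunction inequality, only $\Spinc$ structures
with $\langle c_1(\frs),[T]\rangle=0$ can have non-zero invariant. Those on $X$
and on $X_\cC$ are in natural bijection; see Section~\ref{sec:fillings}.

\begin{thm}\label{thm:main}
Let $X$ be a closed, connected 4-manifold with $b_2^+(X)\ge2$, let $T\subset X$
be any torus of self-intersection zero, and let $\cC$ be a self-concordance of a
knot in a homology sphere. Write $\Lef_z(\cC)=\sum_i a_iz^i$. Then, for a
suitable homology orientation of $X_\cC$,
\[
\SW_{X_\cC}(\frs)=\sum_{i\in\Z}a_i\,\SW_X(\frs+i[T])
\]
for every $\frs$ with $\langle c_1(\frs),[T]\rangle=0$. In particular,
\[
\cSW_{X_\cC}=\Lef_z(\cC)\cdot\cSW_X,\qquad z=e^{2[T]}.
\]
The first formula also holds for the relative invariants in $\HMh(\partial X)$
of a connected 4-manifold with connected, non-empty boundary, with no condition
on $b_2^+$.
\end{thm}

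The polynomial $\Lef_z(\cC)$ is symmetric and equals $1$ at $z=1$, so it is the
Alexander polynomial of some knot. Having made the same observation in their
setting, Juh\'asz and Zemke left open whether concordance surgery ever gives a
smooth structure that knot surgery cannot give. We show that it does. In the
following statement, each knot surgery may use any torus of self-intersection
zero, any knot in any homology sphere, and any gluing.

\begin{thm}\label{thm:new}
Let $G$ be a finitely presented group with a non-trivial finite quotient. There
are a closed symplectic 4-manifold $X$ with $\pi_1(X)\cong G$, a torus
$T\subset X$, and self-concordances $\cC_1,\cC_2,\dots$ of knots in $S^3$, such
that $X_0=X$ and $X_k=X_{\cC_k}$ have the following properties.
\begin{enumerate}
\item The $X_k$ are homeomorphic and have the same Seiberg--Witten invariants.
\item No $X_k$ is obtained from another by a sequence of knot surgeries. Nor are
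two of them joined by a sequence of knot surgeries and inverse knot surgeries
through manifolds with fundamental group $G$.
\item If $H_1(G)\neq0$, no two of them are joined by any sequence of knot
surgeries and inverse knot surgeries.
\end{enumerate}
\end{thm}

The concordances $\cC_k$ are traces of rotations of periodic knots. The proof
compares the invariants of $X_k$ with those of its finite covers. Because the
competing knot surgeries are arbitrary, it needs the surgery formula for
null-homologous tori too.

The homological hypothesis can also be removed from the Heegaard Floer formula.
The Lefschetz number of \cite{JZ} equals $1$ at $z=1$, so the missing case reads
as follows.

\begin{thm}\label{thm:HF}
Let $X$ be closed and connected with $b_2^+(X)\ge2$. If $[T]=0$ in $H_2(X;\R)$,
then $\Phi_{X_\cC;\mathbf b}=\Phi_{X;\mathbf b}$. Hence the formula of
\cite[Theorem~1.1]{JZ} holds for every torus of self-intersection zero.
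\end{thm}

We do not settle the simply connected case of Theorem~\ref{thm:new}. By
Theorem~\ref{thm:main}, the Seiberg--Witten invariant cannot detect such
examples. We also do not prove that $\Lef_z(\cC)$ reduces mod~2 to the Lefschetz
number of \cite{JZ}.

The idea that the multiplier is a Lefschetz number is due to Juh\'asz and Zemke,
as is the use of the rank one twisted Floer homology of the 3-torus in this
problem. They suggested that a monopole proof might be based on Li's cobordism
maps \cite{Li}, once the trace and cotrace maps were computed. We avoid that
computation. Our starting point is that the concordance map comes from a
cobordism which closes up to a concordance surgery on $T^2\times\Sigma_2$, where
the trace formula of Kronheimer and Mrowka \cite{KM10} applies. For essential
tori, and modulo torsion, Taubes' product formula \cite{Ta01} already shows that
some multiplier exists. For arbitrary tori, Morgan, Mrowka, and Szab\'o
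\cite{MMS} treated the regluings of $T^2\times D^2$. Finite covers were used to
distinguish manifolds with equal Seiberg--Witten invariants in \cite{FS99,PY},
and we borrow the device of counting irreducible factors from
\cite[Section~5.1]{JZ}.

\subsection{Organization}
Section~\ref{sec:floer} sets up the Floer groups and maps, and
Section~\ref{sec:background} collects the results on closed 4-manifolds that we
quote. In Section~\ref{sec:main}, we prove Theorem~\ref{thm:main} and compute the
Lefschetz numbers of periodic knots. Theorems~\ref{thm:new} and~\ref{thm:HF} are
proved in Sections~\ref{sec:new} and~\ref{sec:HF}.

\section{Monopole Floer homology with local coefficients}\label{sec:floer}

\subsection{Fillings and marked $\Spinc$ structures}\label{sec:fillings}

Put $V_0=T^2\times D^2$, $\bT^3=\partial V_0$, and
$\lambda=\{\mathrm{pt}\}\times\partial D^2$. We also write $T$ for
$T^2\times\{\mathrm{pt}\}\subset\bT^3$.

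\begin{define}
A \emph{filling} is a connected spin 4-manifold $V$ with $\partial V=\bT^3$,
together with a map $f\colon V\to V_0$ that is the identity on the boundary and an
isomorphism on rational homology. It is \emph{integral} if $f$ is an isomorphism
on integral homology.
\end{define}

The manifold $W_\cC$ is an integral filling. If $E$ is the exterior of a
null-homologous knot in a rational homology sphere, then $S^1\times E$ is a
filling. In both cases $\lambda$ is the longitude, and $f$ exists because $V_0$ is
aspherical and the classes in $H^1(\bT^3)$ that vanish on $\lambda$ extend over $V$.

Let $V$ be a filling. Then $\chi(V)=\sigma(V)=0$. After a homotopy of $f$, the
preimage of $\{\mathrm{pt}\}\times D^2$ is a framed surface that bounds $\lambda$
and meets $T$ once. Hence $H_2(V)=\Z[T]\oplus\Tors$, and the spin structure on
$\partial V$ extends over $V_0$. Given $N(T)\cong V_0$ in a 4-manifold $X$, write
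$X^\circ$ for the exterior of $T$ and $X_V=X^\circ\cup V$. We extend $f$ by the
identity to $f\colon X_V\to X$, and use it to identify rational cohomology.

Let $\frs_0$ be the $\Spinc$ structure on $\bT^3$ induced by the spin structure. A
\emph{marking} of a $\Spinc$ structure on $V$ or $X^\circ$ is an isomorphism of its
restriction to $\bT^3$ with $\frs_0$, taken modulo the automorphisms
$\bT^3\to S^1$ of degree zero on $\lambda$. These automorphisms extend over $V$.
So marked structures $\frt$ on $V$ and $\fru$ on $X^\circ$ glue to a well-defined
$\Spinc$ structure $\frt\#\fru$ on $X_V$.

The marked structures on $V$ form an affine space over
$H^2(V,\partial V)\cong H_2(V)$, and changing the marking adds a multiple of $[T]$.
Let $\cT_V$ be the finite set of those that differ from the spin structure by a
torsion class. In particular, $\cT_{V_0}$ has a single element $\frt_0$. A $\Spinc$
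structure on $X_V$ with $\langle c_1,[T]\rangle=0$ restricts to $\frs_0$ on $\bT^3$,
and exactly one marking places its restriction to $V$ in $\cT_V$. It is therefore
uniquely of the form $\frt\#\fru$ with $\frt\in\cT_V$.

We say that such a structure $\frt\#\fru$ \emph{lies over}
$\frs=\frt_0\#\fru\in\Spinc(X)$. The two have the same rational first Chern class.
When $V$ is integral, exactly one structure lies over $\frs$; this is the bijection
in Theorem~\ref{thm:main}. In general, $\SW_{X_V}(\frs)$ denotes the sum over all
structures lying over $\frs$, and likewise for relative invariants.

\subsection{Relative invariants}

We follow the conventions of \cite{KM07}. If $X$ is connected with connected,
non-empty boundary, its relative invariant $\psi(X,\frs)\in\HMh(\partial X)$ is the
image of the generator $1\in\HMh_{-1}(S^3)$ under the cobordism $X\setminus B^4$.

Let $R=\Z[z,z^{-1}]$. Dividing the configurations on $(\bT^3,\frs_0)$ only by the gauge
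transformations of degree zero on $\lambda$ gives an infinite cyclic cover of the
usual configuration space. Let $\Gamma$ be the associated local system with fiber
$R$. Thus the complex for $\HMh(\bT^3;\Gamma)$ is generated over $\Z$ by critical
points in this cover.

Given a marked structure $\frt$, a configuration on $V$ restricts to a well-defined
point of the cover. So we obtain $\psi(V,\frt)\in\HMh(\bT^3;\Gamma)$, and we choose the
generator $z$ so that $\psi(V,\frt+[T])=z\,\psi(V,\frt)$. Set
\[
\psi_V=\sum_{\frt\in\cT_V}\psi(V,\frt).
\]
Here $c_1(\frt)$ is torsion, and $V\setminus B^4$ has $\chi=-1$ and $\sigma=0$. By the
degree formula of \cite[Section~28]{KM07}, this cobordism has degree
$-\frac12(\chi+\sigma+b_1(\bT^3))=-1$. Hence $\psi_V$ has degree $-2$.

Suppose that $\partial X$ is connected and non-empty. A marked structure $\fru$ on
$X^\circ$ defines a $\Z$-linear map
$\HMh(X^\circ,\fru)\colon\HMh(\bT^3;\Gamma)\to\HMh(\partial X)$. It counts solutions
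asymptotic to a given critical point in the cover, modulo gauge transformations of
degree zero on $\lambda$. The composition law with local coefficients
\cite[Sections~22.6, 23.3, and~26.1]{KM07} gives, for $\frs=\frt_0\#\fru$,
\begin{equation}\label{eq:comp}
\HMh(X^\circ,\fru)(z^j\psi_V)=\psi(X_V,\frs+j[T]).
\end{equation}
We fix homology orientations on $V$ and $V_0$, and give $X_V$ and $X$ the homology
orientations obtained by composing these with the same one on the exterior.

The next lemma is what allows us to treat all tori at once.

\begin{lem}\label{lem:torsion-free}
The $R$-module $H=\HMh_{-2}(\bT^3;\Gamma)$ is torsion-free of rank at most one.
\end{lem}

\begin{proof}
We use two computations of Kronheimer and Mrowka. First,
$\HMh_j(\bT^3;\Z)=0$ for $j>-2$ \cite[Sections~3.10 and~37]{KM07}. Second, let
$\mathcal R$ be the group ring $\Z[\R]\supset\Z[\Z]=R$ with $z-1$ inverted. Then
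$\HMh(\bT^3;\Gamma\otimes_R\mathcal R)\cong\mathcal R$
\cite[Section~2.6]{KM10}. (In their notation, this local system is $\Gamma_\lambda$,
and $z=t^2$.)

The coefficient sequence $0\to\Gamma\xrightarrow{z-1}\Gamma\to\Z\to0$ gives an exact
sequence
\[
0=\HMh_{-1}(\bT^3;\Z)\longrightarrow H\xrightarrow{\ z-1\ }H.
\]
So $H$ embeds in $H[(z-1)^{-1}]$. Since $\mathcal R$ is free over $R[(z-1)^{-1}]$, the
latter embeds in $H\otimes_R\mathcal R$, which is a graded summand of
$\HMh(\bT^3;\Gamma\otimes_R\mathcal R)\cong\mathcal R$. As $\mathcal R$ is an integral
domain, $H$ is torsion-free. By flatness, two $R$-independent elements of $H$ would be
$\mathcal R$-independent in $\mathcal R$, which is impossible.
\end{proof}

\subsection{The concordance map}\label{sec:KHM}

Let $\Sigma$ be a closed surface of genus two, and let $c,c'\subset\Sigma$ be simple
closed curves meeting once. Form $Y_K$ from $S^1\times\Sigma$ by replacing a
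neighborhood of $\{1\}\times c$ with $E(K)$. We glue the meridian of $K$ to a push-off
of $c$ in $\{1\}\times\Sigma$, and the longitude to the meridian of $c$. The manifold
$Y_K$ contains $\Sigma=\{-1\}\times\Sigma$. It also contains a closed surface $\bar S$,
obtained from $S^1\times c'$ by replacing a disk with a Seifert surface. This is a
closure of the sutured knot complement, and by definition \cite[Section~5]{KM10}
\[
\KHM(Y,K,i)=\bigoplus_{\substack{\langle c_1(\frs),[\Sigma]\rangle=2\\
\langle c_1(\frs),[\bar S]\rangle=2i}}\HM(Y_K,\frs).
\]

Identify the boundary of a neighborhood of $A$ with $I\times\partial E(K)$, by the
identity at both ends. Inserting the exterior of $A$ into $I\times S^1\times\Sigma$ in
the same way gives a homology cobordism $\overline W$ from $Y_K$ to itself. Its map
$F_\cC$ preserves each $\KHM(Y,K,i)$ and the canonical $\Z/2$ grading. We define
\[
\Lef_z(\cC)=\sum_{i\in\Z}\Lef\bigl(F_\cC|_{\KHM(Y,K,i)\otimes\Q}\bigr)\cdot z^i\in R,
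\]
where $\Lef$ is the alternating trace. The overall sign depends on a homology
orientation. We will see that the value at $z=1$ is $\pm1$, and we choose the sign that
makes it $1$. We will also see that $\Lef_z(\cC)$ depends only on $W_\cC$, and so not on
the identification chosen above.

\section{Background on the Seiberg--Witten invariants}\label{sec:background}

In this section, $X$ is closed and connected with $b_2^+(X)\ge2$. We write $d(\frs)$ for
the dimension of the moduli space, and $\doteq$ for equality up to a sign and a monomial.

\begin{enumerate}[label=(S\arabic*)]
\item\label{S:pair} \emph{The pairing formula} \cite[Sections~3.6 and~27]{KM07}. Let
$X=X'\cup_MX''$ with $M$ connected and $b_2^+(X'),b_2^+(X'')\ge1$. Suppose that
$H^2(X)\to H^2(X')\oplus H^2(X'')$ is injective. Then the relative invariants lie in the
reduced Floer groups of $\pm M$. For $d(\frs)$ even and non-negative, the duality
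pairing of these groups satisfies
\[
\SW_X(\frs)=\bigl\langle U^{d(\frs)/2}\psi(X',\frs|_{X'}),\,\psi(X'',\frs|_{X''})\bigr\rangle.
\]

\item\label{S:trace} \emph{The trace formula} \cite[Section~2.5]{KM10}. Suppose that $X$
is obtained by identifying the ends of a cobordism $\overline W$ from a connected
3-manifold $M$ to itself. Let $\frs_M\in\Spinc(M)$ evaluate to $2g-2$ on a connected
surface of genus $g\ge2$. Then the sum of $\SW_X(\frs)$, over all $\frs$ with $d(\frs)=0$
and $\frs|_M=\frs_M$, is the alternating trace of $\HM(\overline W)$ on
$\HM(M,\frs_M)\otimes\Q$, up to a sign independent of $\frs_M$. (The statement in
\cite{KM10} is summed over $\frs_M$. The gluing argument treats each $\frs_M$ separately.)

\item\label{S:tori} \emph{The product formula} of Taubes \cite{Ta01} and the theorem of
Meng and Taubes \cite{MT}; see \cite[Section~3]{Ni} for this formulation. Cut $X$ along
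disjoint 3-tori, on each of which a fixed class in $H^2(X;\R)$ is non-zero. Then $\cSW_X$
is the product of the images of series associated to the pieces. The series of
$T\times D^2$ is $\doteq(e^{2[T]}-1)^{-1}$. If $E$ is a 3-manifold with non-empty toral
boundary, the series of $S^1\times E$ is $\doteq\Delta_E$ when $b_1(E)>1$, and
$\doteq\Delta_E(x)/(x-1)$ when $b_1(E)=1$. Here $\Delta_E$ is the Alexander polynomial, in
which $\gamma\in H_1(E)/\Tors$ stands for $e^{2[S^1\times\gamma]}$.

\item\label{S:symp} \emph{Symplectic manifolds} \cite{Ta94,Ta95}. If $\omega$ is a
symplectic form on $X$, then a unique $\Spinc$ structure maximizes
$c_1(\frs)\cdot[\omega]$ among those with $\SW_X(\frs)\ne0$. Its invariant is $\pm1$.
\end{enumerate}

We also use two standard computations. The only $\Spinc$ structure on the K3 surface with
non-zero invariant is the spin structure, whose invariant is $1$ for a suitable homology
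orientation. For $\Sigma$ of genus two and $F=[T^2\times\{\mathrm{pt}\}]$, we have
$\cSW_{T^2\times\Sigma}=\pm(e^F-e^{-F})^2$.

\section{The concordance surgery formula}\label{sec:main}

We first show that every filling has a multiplier, and then identify the multiplier of
$W_\cC$.

\begin{lem}\label{lem:transfer}
Let $V$ be a filling, and suppose that $b\,\psi_V=a\,\psi_{V_0}$, where $a=\sum a_jz^j$ and
$b=\sum b_jz^j$ lie in $R$. Let $X$ be closed and connected with $b_2^+(X)\ge2$, and let
$T\subset X$ have self-intersection zero. If $\langle c_1(\frs),[T]\rangle=0$, then
\[
\sum_jb_j\,\SW_{X_V}(\frs+j[T])=\sum_ja_j\,\SW_X(\frs+j[T]).
\]
If $X$ instead has connected, non-empty boundary, the same holds for $\psi$, with no
condition on $b_2^+$.
\end{lem}

\begin{proof}
For the relative statement, apply $\HMh(X^\circ,\fru)$ to the relation and use
\eqref{eq:comp}.

Let $X$ be closed. Since $b_2^+(X)\ge2$, some class of positive square is orthogonal to
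$[T]$. After tubing, it is represented by a connected surface $B$ disjoint from $N(T)$. Let
$X''=N(B)$, and let $X'$ be its exterior. Both have $b_2^+\ge1$. As $B\cdot B\neq0$, the map
$H^1(X'')\to H^1(\partial X'')$ is onto. By the Mayer--Vietoris sequence, \ref{S:pair}
therefore applies to $X=X'\cup X''$ and to $X_V=X'_V\cup X''$. All the $\Spinc$ structures in
the formula have the same restriction to $X''$ and the same dimension $d$. If $d$ is odd or
negative, every term vanishes. Otherwise, apply $U^{d/2}$ to the relative statement for $X'$,
and pair with $\psi(X'',\frs|_{X''})$.
\end{proof}

\begin{prop}\label{prop:multiplier}
For each filling $V$, there is a unique $P_V=\sum p_iz^i\in R$ with $\psi_V=P_V\,\psi_{V_0}$.
It satisfies $P_V(z)=P_V(z^{-1})$, and $P_V(1)=\pm1$ if $V$ is integral. For $X$, $T$, and
$\frs$ as in Lemma~\ref{lem:transfer},
\begin{equation}\label{eq:general}
\SW_{X_V}(\frs)=\sum_ip_i\,\SW_X(\frs+i[T]),
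\end{equation}
and likewise for relative invariants. In particular, $\cSW_{X_V}=P_V(e^{2[T]})\cdot\cSW_X$.
\end{prop}

\begin{proof}
Let $Z$ be the K3 surface, $T\subset Z$ an elliptic fiber, and $\frs_Z$ the spin structure. Set
\[
p_i=\SW_{Z_V}(\frs_Z-i[T]),\qquad P_V=\sum_ip_iz^i .
\]
This is a finite sum. It is symmetric by conjugation invariance, since $(\chi+\sigma)(Z_V)/4=2$
is even.

By Lemma~\ref{lem:torsion-free}, there is a relation $b\,\psi_V=a\,\psi_{V_0}$ with
$(a,b)\neq(0,0)$. Applying Lemma~\ref{lem:transfer} to $Z$ and $\frs_Z-i[T]$ gives
$\sum_jb_jp_{i-j}=a_i$ for every $i$. Thus $a=bP_V$. In particular $b\neq0$, and
$b(\psi_V-P_V\psi_{V_0})=0$. Since $H$ is torsion-free, $\psi_V=P_V\psi_{V_0}$. The identity
$a=bP_V$ holds for every relation, so taking $b=1$ proves uniqueness. Equation~\eqref{eq:general}
now follows from Lemma~\ref{lem:transfer}.

Finally, suppose that $V$ is integral. The relative form of \eqref{eq:general}, for a torus in
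$B^4$, says that $\psi(B^4_V)=P_V(1)\,\psi(B^4)$. The manifold $B^4_V$ is a homology ball, so its
relative invariant is $\pm1\in\HMh(S^3)$ by \cite[Section~39.1]{KM07}. Hence $P_V(1)=\pm1$.
\end{proof}

Changing the gluing map amounts to changing the identification $N(T)\cong V_0$. So the
proposition covers all gluings, with the same polynomial up to sign.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $V=W_\cC$. By Proposition~\ref{prop:multiplier}, it suffices to show that
$\Lef_z(\cC)=\pm P_V$.

Take $X=S^1\times S^1\times\Sigma$ and $T=S^1\times\{1\}\times c$. Identifying the two ends of the
cobordism $\overline W$ from Section~\ref{sec:KHM} gives exactly a concordance surgery $X_\cC$ on
this torus. By Proposition~\ref{prop:multiplier},
\[
\cSW_{X_\cC}=\pm P_V(e^{2[T]})\,(e^F-e^{-F})^2 .
\]
With suitable orientations, the intersection numbers in $X_\cC$ are
\[
F\cdot\Sigma=T\cdot\bar S=1,\qquad F\cdot\bar S=T\cdot\Sigma=F\cdot T=0 .
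\]
The group $H^2(X_\cC)$ is torsion-free. So among the $\Spinc$ structures with
$\langle c_1,[\Sigma]\rangle=2$ and $\langle c_1,[\bar S]\rangle=2i$, only the one with
$c_1=2F+2i[T]$ can have non-zero invariant. It has $d=0$, and its invariant is $\pm p_i$, with a sign
independent of $i$. Now sum \ref{S:trace} over the $\Spinc$ structures on $Y_K$ that make up
$\KHM(Y,K,i)$. This shows that the alternating trace of $F_\cC$ on $\KHM(Y,K,i)\otimes\Q$ is
$\pm p_i$, again with a sign independent of $i$.
\end{proof}

\subsection{Products and periodic knots}

We compute two families of multipliers. Recall that $P_V(e^{2[T]})=\cSW_{Z_V}$, where $Z$ is the K3
surface. Applying \ref{S:tori} to $Z$ itself shows that the exterior of the fiber contributes
$z-1$, where $z=e^{2[T]}$. Therefore, if $E$ is the exterior of a null-homologous knot in a rational
homology sphere,
\begin{equation}\label{eq:product}
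P_{S^1\times E}\doteq\Delta_E .
\end{equation}

Next, let $K\subset S^3$ be invariant under a rotation $g$ of order $n\ge2$, with axis $J$ disjoint
from $K$. Let $\ell\geq1$ be the linking number of $K$ and $J$, which is coprime to $n$. Write
$L=\bar K\cup\bar J$ for the quotient link. A path of rotations from the identity to $g$ sweeps out a
self-concordance $\cC_g$ of $K$ in $I\times S^3$. The manifold $W_{\cC_g}$ is the mapping torus of $g$
on $E(K)$.

\begin{prop}\label{prop:periodic}
We have $\Lef_z(\cC_g)=\Delta_{\bar K}(z^n)\cdot\Delta_{T_{n,\ell}}(z)$, where $T_{n,\ell}$ is the torus
knot. In particular, $\Lef_z(\cC_g)=1$ if $\bar K$ is unknotted and $\ell=1$.
\end{prop}

\begin{proof}
The suspension flow is a circle action on $V=W_{\cC_g}$. It is free away from the torus $T_J$ swept out
by $J$. Hence the exterior of $T_J$ in $V$ is a flat circle bundle over $E(L)$. Its Euler class is torsion
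in $H^2(E(L))\cong\Z$, so this exterior is $S^1\times E(L)$.

A class in $H_2(V)=\Z[T]$ is determined by its intersection with a Seifert surface in a fiber $E(K)$. For a
torus transverse to the fiber, this is the linking number of $K$ with the curves in which the torus meets the
fiber. The torus $S^1\times\mu_{\bar K}$ meets the fiber in $n$ meridians of $K$. The torus
$S^1\times\mu_{\bar J}$ meets it in a meridian of $J$, and $T_J$ meets it in $J$. So these tori represent
$n[T]$, $0$, and $\ell[T]$, respectively.

Since $\ell\neq0$, we may apply \ref{S:tori} to
$Z_V=Z^\circ\cup(S^1\times E(L))\cup N(T_J)$. Together with the Torres formula, this gives
\[
P_V\doteq\frac{(z-1)\,\Delta_L(z^n,1)}{z^\ell-1}
\doteq\Delta_{\bar K}(z^n)\,\frac{(z^{n\ell}-1)(z-1)}{(z^n-1)(z^\ell-1)} .
\]
The last fraction is the Alexander polynomial of $T_{n,\ell}$. Symmetry and the value at $z=1$ remove the
ambiguity.
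\end{proof}

\begin{rem}
Baldridge \cite{Ba} studied the invariants of 4-manifolds with fixed point free circle actions in general.
As a check on Proposition~\ref{prop:periodic}, let $n=p$ be prime. The $p$-th power of $\cC_g$ has Lefschetz
number $\Delta_K$, and every integer matrix $F$ satisfies $\operatorname{tr}F^p\equiv\operatorname{tr}F$
mod~$p$. So $\Delta_K\equiv\Delta_{\bar K}(z^p)\Delta_{T_{p,\ell}}(z)$ mod~$p$, which is Murasugi's congruence
\cite{Mu}.
\end{rem}

\section{Smooth structures not arising from knot surgery}\label{sec:new}

\subsection{An invariant of knot surgery}

Let $X$ be closed and connected with $b_2^+(X)\ge2$, and put $\Lambda=H^2(X)/\Tors$. The ring
$\mathbb C[\Lambda]$ is a unique factorization domain. For a non-zero element $u$, let $\Omega(u)$ be its number
of irreducible factors, counted with multiplicity. The function $\Omega$ is additive on products and invariant
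under automorphisms of $\Lambda$.

Write $\spn P$ for the difference between the largest and smallest exponents of a Laurent polynomial $P$. If
$\tau\in\Lambda$ is primitive and $w\in\mathbb C^*$, then $e^\tau-w$ is irreducible. Hence, for
$\tau\in\Lambda$ of divisibility $D$,
\begin{equation}\label{eq:Omega}
\Omega(P(e^\tau))=D\cdot\spn P .
\end{equation}
This includes $\tau=0$, with $D=0$, provided that $P(1)\neq0$.

Fix a finite group $Q$ of order $q$. A homomorphism $\rho\colon\pi_1(X)\to Q$ determines a $q$-sheeted cover
$\pi\colon X^\rho\to X$, possibly disconnected. Each component $X'$ has $b_2^+\ge2$. Let $\pi_*$ denote the ring
homomorphism induced by pushing forward second homology classes, and set
\[
\cSW^\rho_X=\prod_{X'\subset X^\rho}\pi_*\cSW_{X'}\in\Z[\Lambda].
\]
For trivial $\rho$, this is $\pm(\cSW_X)^q$. If $\cSW_X^\rho\ne0$ for all $\rho$, we define the diffeomorphism
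invariant
\[
\delta_Q(X)=\sum_{\rho\in\Hom(\pi_1(X),Q)}\bigl(\Omega(\cSW^\rho_X)-q\,\Omega(\cSW_X)\bigr).
\]
It is defined whenever $X$ is symplectic. Indeed, apply \ref{S:symp} to $(X',\pi^*\omega)$. Since
$\pi_*c\cdot[\omega]=c\cdot\pi^*[\omega]$, the extremal term of $\cSW_{X'}$ survives in $\pi_*\cSW_{X'}$.

For a knot surgery, the degree one map $f\colon X_K\to X$ is onto on $\pi_1$. So
$\Hom(\pi_1(X),Q')$ injects into $\Hom(\pi_1(X_K),Q')$ for every finite group $Q'$. We call the surgery
\emph{tame} if all these injections are bijections.

\begin{lem}\label{lem:invariance}
Let $X_K$ be a knot surgery on $X$. Suppose that $Q$ has prime order, or that the surgery is tame. If one of
$\delta_Q(X)$ and $\delta_Q(X_K)$ is defined, then so is the other, and they are equal.
\end{lem}

\begin{proof}
The map $f$ is an isomorphism on homology. So, in either case, every homomorphism $\pi_1(X_K)\to Q$ is pulled back
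from a unique $\rho\colon\pi_1(X)\to Q$. Let $m$ be the order of the image of $\pi_1(T)$ under $\rho$. Then $T$ has
$q/m$ preimages $\tilde T$, each with $\pi_*[\tilde T]=m[T]$.

We obtain $X_K^\rho$ from $X^\rho$ by replacing each $N(\tilde T)$ with a connected cover $\tilde V$ of
$S^1\times E(K)$. This cover is pulled back from a cover of $S^1\times S^1$, along the product of the identity and
the abelianization map $E(K)\to S^1$. A connected finite cover of $S^1\times S^1$ is a trivial circle bundle over a
$d$-fold cover of the second factor, for some $d$ dividing its degree. Hence $\tilde V\cong S^1\times E_d$, where
$E_d$ is the $d$-fold cyclic cover of $E(K)$ and $d$ divides $m$.

The manifold $E_d$ is the exterior of a null-homologous knot in the branched cover $\Sigma_d(K)$. We claim that
$b_1(\Sigma_d(K))=0$. This is classical when $d$ is $1$ or a prime. If the surgery is tame, then $f$ induces an
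isomorphism of profinite completions of fundamental groups, so $b_1(X_K^\rho)=b_1(X^\rho)$. On the other hand, the
Mayer--Vietoris sequence gives
\[
b_1(X_K^\rho)=b_1(X^\rho)+(q/m)\,b_1(\Sigma_d(K)).
\]
This proves the claim, and so $\tilde V$ is a filling.

Apply Proposition~\ref{prop:multiplier} and \eqref{eq:product} to $T$, and to each $\tilde T$ in turn. We obtain
\[
\cSW_{X_K}\doteq\Delta_K(e^{2[T]})\,\cSW_X,\qquad
\cSW^\rho_{X_K}\doteq\Delta_{E_d}(e^{2m[T]})^{q/m}\,\cSW^\rho_X .
\]
Both multipliers are non-zero, even if $[T]$ is torsion, since $|\Delta_{E_d}(1)|=|H_1(\Sigma_d(K))|$. The manifolds
$E_d$ and $E(K)$ have the same infinite cyclic cover, and the span of the Alexander polynomial is the first Betti
number of that cover. Hence $\spn\Delta_{E_d}=\spn\Delta_K$.

Let $D$ be the divisibility of $2[T]$ in $\Lambda$. By \eqref{eq:Omega}, the number $\Omega(\cSW)$ increases by
$D\spn\Delta_K$, while $\Omega(\cSW^\rho)$ increases by $(q/m)\cdot mD\spn\Delta_K$. So each summand of $\delta_Q$ is
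unchanged.
\end{proof}

\subsection{The knots and the 4-manifolds}

\begin{lem}\label{lem:knots}
For every prime $p$ and every $k\geq1$, there is a knot $K_k\subset S^3$ of period $p$, with unknotted quotient and
$\ell=1$, such that $\spn\Delta_{K_k}=2k(p-1)$.
\end{lem}

\begin{proof}
Let $L=\bar K\cup\bar J$ be the two-bridge link $b(14,3)$. Its components are unknotted, and its group is
$\langle x,y\mid xw=wx\rangle$, where
\[
w=yxyx\,y^{-1}x^{-1}y^{-1}x^{-1}y^{-1}\,xyxy .
\]
The Alexander polynomial is the Fox derivative $\partial w/\partial y$, so
\[
\Delta_L(x,y)\doteq(1-y)\,x+(y-1+y^{-1})+(1-y^{-1})\,x^{-1}.
\]
Since $\Delta_L(1,1)=\pm1$, we can orient $L$ to have linking number one.

View $\bar K$ as a pattern in the solid torus $E(\bar J)$. Let $\bar K_k$ be its $k$-fold iterated untwisted satellite,
and put $L_k=\bar K_k\cup\bar J$. The knot $\bar K_k$ is unknotted and links $\bar J$ once. The exterior of $L_k$
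consists of $k$ copies of $E(L)$ glued along tori, each copy carrying the homology isomorphically. Multiplicativity of
torsion gives $\Delta_{L_k}\doteq\Delta_L^k$.

Let $K_k$ be the preimage of $\bar K_k$ in the $p$-fold cover of $S^3$ branched along $\bar J$. By Murasugi's formula
\cite{Mu},
\[
\Delta_{K_k}(z)\doteq\prod_{\zeta^p=1,\ \zeta\neq1}\Delta_L(z,\zeta)^k .
\]
Each $\Delta_L(z,\zeta)$ with $\zeta\ne1$ has span two.
\end{proof}

A \emph{fishtail neighborhood} of $T$ is the union $\cF=N(T)\cup h$, where $h$ is a 2-handle attached along a push-off
$\mu$ of an essential simple closed curve in $T$, with framing $-1$ relative to the product framing. We have
$\pi_1(\cF)\cong\Z$, and $\pi_1(\partial\cF)\to\pi_1(\cF)$ is onto. This homomorphism is induced by a fibration of
$\partial\cF$ over $S^1$ with torus fiber.

\begin{lem}\label{lem:manifold}
Let $G$ be finitely presented, and let $\rho_0\colon G\to Q$ be a non-trivial homomorphism. There is a closed symplectic
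4-manifold $X$ with $\pi_1(X)\cong G$ and $b_2^+(X)\ge2$, containing a torus $T$ with a fishtail neighborhood $\cF$, such
that $[T]\ne0$ in $H_2(X;\R)$ and $\rho_0$ is non-trivial on $\pi_1(\cF)$.
\end{lem}

\begin{proof}
We use Gompf's construction \cite[Theorem~4.1]{Go}. It starts with a closed surface $B$ and $r\ge1$ immersed curves
$\gamma_i$, such that $G$ is the quotient of $\pi_1(B)$ by these curves. Let $\alpha\subset T^2$ be an essential circle.
The tori $\gamma_i\times\alpha$ in $B\times T^2$ are perturbed, within a thin neighborhood of $B\times\alpha$, to be
disjoint and embedded. Then $X$ is the fiber sum with a copy of $E(1)$ along each of them and along a torus
$\{b\}\times T^2$. It is symplectic with fundamental group $G$. As $\chi+\sigma=4(r+1)$, we have $b_2^+(X)\ge3$.

The group $\pi_1(B)$ is generated by non-separating simple closed curves, so $\rho_0$ is non-trivial on one of them, say
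$\gamma$. We may assume that $b\notin\gamma$. Let $\alpha'$ be parallel to $\alpha$ and outside the thin neighborhood, and set
$T=\gamma\times\alpha'$. Choose the fiber sum along $\{b\}\times T^2$ so that $\alpha'$ is a vanishing cycle of $E(1)$. Take the
product of $\alpha'$ with an arc from $\gamma$ to $\partial N(b)$, and cap it with the vanishing disk. This is the core of the
required 2-handle, and $\pi_1(\cF)$ is generated by $\gamma$.

Finally, the product of curves dual to $\gamma$ and $\alpha'$ is a torus meeting $T$ once. We can arrange that it meets the tori
used in the fiber sums transversely. The complement of a fiber in $E(1)$ is simply connected, so the resulting punctures can be
capped off there. This gives a class in $H_2(X)$ that has intersection one with $[T]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:new}]
Choose a surjection $\rho_0$ from $G$ onto a non-trivial finite group $Q$, taking $Q$ of prime order if $H_1(G)\neq0$. Let $X$,
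$T$, and $\cF$ be as in Lemma~\ref{lem:manifold}. Write $t$ for a generator of $\pi_1(\cF)$, and let $p$ be a prime dividing the
order of $\rho_0(t)$. Let $K_k$ be as in Lemma~\ref{lem:knots}, let $g$ be its rotation, and put $\cC_k=\cC_g$. We form $X_k$ by
gluing the meridian of $K_k$ to the attaching circle $\mu$ of $h$. By Proposition~\ref{prop:periodic}, $\Lef_z(\cC_k)=1$. So $X_k$
and $X$ have the same Seiberg--Witten invariants, by Theorem~\ref{thm:main}.

We next show that $X_k$ is homeomorphic to $X$. Let $\cF_k=W_{\cC_k}\cup h$. The handle kills the knot group, so
$\pi_1(\cF_k)\cong\Z$. The map $f\colon\cF_k\to\cF$ is the identity on the boundary and an isomorphism on $\pi_1$. On universal
covers, it consists of the homology equivalence $\R\times E(K_k)\to\R\times S^1\times D^2$ and the identity on the 2-handles. Hence
$f$ is a homotopy equivalence.

We now apply a theorem of Conway and Powell \cite[Theorem~1.10]{CP}. It concerns two 4-manifolds with fundamental group $\Z$ and
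equal Kirby--Siebenmann invariants, whose connected boundaries surject on $\pi_1$ and have torsion Alexander modules. It says that a
homeomorphism of the boundaries extends if it induces the same map on Alexander modules as some isometry of the equivariant
intersection forms. Here both manifolds are smooth, and the Alexander module is torsion because $\partial\cF$ is fibered. The map
$f$ provides an isometry that is compatible with the identity of the boundary. So $\cF_k$ and $\cF$ are homeomorphic relative to
their boundary, which proves~(1). By van Kampen's theorem, $f\colon X_k\to X$ is also an isomorphism on $\pi_1$.

To compute $\delta_Q(X_k)$, let $\rho\colon G\to Q$ be any homomorphism, and let $m$ be the order of $\rho(t)$. On $W_{\cC_k}$, it
factors through $\pi_1(\cF_k)=\langle t\rangle$. So $X_k^\rho$ is obtained from $X^\rho$ by replacing the neighborhood of each of the
$q/m$ preimages of $T$ with the mapping torus of $g^m$. If $p\nmid m$, then $g^m$ is again a rotation of order $p$, and the multiplier
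is $\pm1$ by Proposition~\ref{prop:periodic}. If $p\mid m$, the mapping torus is $S^1\times E(K_k)$, and so
\[
\cSW^\rho_{X_k}\doteq\Delta_{K_k}(e^{2m[T]})^{q/m}\,\cSW^\rho_X .
\]
Let $n_p$ be the number of $\rho$ with $p\mid m$. It is positive because of $\rho_0$. Let $D>0$ be the divisibility of $2[T]$. By
\eqref{eq:Omega} and Lemma~\ref{lem:knots},
\[
\delta_Q(X_k)=\delta_Q(X)+2k(p-1)\,qD\,n_p .
\]
These numbers are pairwise distinct.

When $H_1(G)\neq0$, the group $Q$ has prime order, and (3) follows from Lemma~\ref{lem:invariance}. For (2), recall that knot surgery
never decreases the finite number $|\Hom(\pi_1,Q')|$. In both types of sequence in (2), this number is therefore constant for every
finite group $Q'$. So all the surgeries are tame, and Lemma~\ref{lem:invariance} applies again.
\end{proof}

\begin{rem}
For $G=\Z/2$, we have $p=2$ and $\Delta_{K_k}=(2z-3+2z^{-1})^k\equiv1$ mod~2. So the mod~2 invariants of the manifolds $X_k$ agree, as
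do those of their universal covers. Integer coefficients are essential in this case.
\end{rem}

\section{Null-homologous tori and the Ozsv\'ath--Szab\'o invariant}\label{sec:HF}

In this section, we use Heegaard Floer homology with untwisted $\mathbb F_2$ coefficients. An integral filling $V$ has a unique $\Spinc$
structure restricting to $\frs_0$. Let $\phi_V\in\HF^-(\bT^3)$ be the image of the generator $1\in\HF^-_{-2}(S^3)$ under the corresponding
map of $V\setminus B^4$. It lies in degree $-3/2$, where $\HF^-(\bT^3)$ is three-dimensional \cite[Proposition~1.9]{OS03}.

\begin{lem}\label{lem:HF}
For every integral filling $V$, we have $\phi_V=\phi_{V_0}$.
\end{lem}

\begin{proof}
Let $e_1=\lambda,e_2,e_3$ be a basis of $H_1(\bT^3)$, with dual basis $e_1^*,e_2^*,e_3^*$. Let $M_i$ be the exterior of an unknotted torus in
$B^4$, viewed as a cobordism from $\bT^3$ to $S^3$. We parametrize its boundary so that the map $H_1(\bT^3)\to H_1(M_i)\cong\Z$ is $e_i^*$.
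Let $G_i$ be the map on $\HF^-$ for the unique $\Spinc$ structure on $M_i$ extending $\frs_0$.

Suppose that $V'$ is an integral filling with $e_j$ in the role of $\lambda$. If $i=j$, then $V'\cup M_i$ is a homology ball, so its map sends
$1$ to $1$ \cite[Section~9]{OS03}. If $i\neq j$, then $V'\cup M_i$ has $b_1=1$, $\chi=1$, and $\sigma=0$, hence $b_2^+=1$. Its maps vanish on
$\HF^\infty$ \cite[Lemma~8.2]{OS06}, and therefore on $\HF^-(S^3)$. By the composition law \cite[Theorem~3.4]{OS06},
$G_i(\phi_{V'})=\delta_{ij}$.

Taking for $V'$ the three corresponding copies of $T^2\times D^2$ shows that $G_1,G_2,G_3$ form a basis of the dual of $\HF^-_{-3/2}(\bT^3)$.
They take the same values on $\phi_V$ and $\phi_{V_0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HF}]
Cut $X=X'\cup X''$ as in the proof of Lemma~\ref{lem:transfer}. This cut is admissible for both $X$ and $X_\cC$. So each mixed invariant is
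obtained from the relative invariant of $X'$ or $X'_\cC$ in $\HF^-$ by applying a linear map that depends only on the $\Spinc$ structure on
$X''$.

Fix $\frs\in\Spinc(X)$. Since $[T]$ is torsion, $\frs$ restricts to $\frs_0$ on $\bT^3$. By the composition law, the map of the exterior of
$T$ in $X'$ sends $\phi_{V_0}$ to the sum of the relative invariants of $X'$ over the finite coset $\frs+\Z[T]$. It sends $\phi_{W_\cC}$ to the
corresponding sum for $X'_\cC$. By Lemma~\ref{lem:HF}, these sums agree. Hence
\[
\sum_{\frs'\in\frs+\Z[T]}\Phi_{X_\cC,\frs'}=\sum_{\frs'\in\frs+\Z[T]}\Phi_{X,\frs'} .
\]
All members of a coset contribute to the same monomial, so $\Phi_{X_\cC;\mathbf b}=\Phi_{X;\mathbf b}$.
\end{proof}

\end{document}
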